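\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}

\title{On Closed Anti-Invariant Forms in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hind and Tomassini that a non-integrable almost complex structure on $\R^4$ can have infinitely many independent closed anti-invariant forms. We write down one form which is visibly closed, and rotate it. We also shorten the proofs of their results on compactly supported perturbations of $\C^2$. The first construction has a compact version, which gives non-integrable almost complex $4$-manifolds with arbitrarily large anti-invariant cohomology.
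\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold, de Rham cohomology splits according to the type of forms. For an almost complex manifold $(M,J)$, Li and Zhang \cite{LZ} proposed a substitute in degree two: the groups of classes represented by $J$-invariant and by $J$-anti-invariant forms. Dr\u{a}ghici, Li and Zhang \cite{DLZ1} showed that these groups are complementary when $M$ is compact of dimension $4$.

Write $h^-_J$ for the dimension of the space $\mathcal Z^-_J$ of closed real anti-invariant $2$-forms. On a complex surface these forms are the real parts of holomorphic $2$-forms. Without integrability they were expected to be scarce, as expressed in \cite[Conjecture 2.5]{DLZ2}.

\smallskip\noindent
{\bf Conjecture.} {\em A non-integrable almost complex structure on a compact $4$-manifold has $h^-_J\leq 2$.}
\smallskip

Hind and Tomassini \cite{HT} showed that there is no such bound on open manifolds. The main purpose of this note is to give a simpler proof of their result.

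\begin{theorem*}
Some non-integrable almost complex structure $J$ on $\R^4$ has $h^-_J=\infty$.
\end{theorem*}

The proof in \cite{HT} converts closedness into a system of four first order equations, rewrites it as a perturbed Cauchy--Riemann system, and checks a family of exponential solutions. Our proof (Theorem \ref{rotation}) uses a symmetry in place of the differential equations. The form
$$
e^{x^2}dx\wedge du-e^{-y^2}dy\wedge dv
$$
is closed by inspection. It is anti-invariant for a structure preserved by the rotations of the $(x,y)$-plane, and its rotated copies are independent because they grow fastest in different directions. The particular structure and forms of \cite[Theorem 3.7]{HT} take the same separated shape in suitable coordinates, so we recover that more explicit statement too (Proposition \ref{explicit}).

The other two results of \cite{HT} on $\R^4$ go in the opposite direction.

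\begin{theorem*}
To every smooth $f:\C^2\to\R$ one can associate an almost complex structure $J_f$ on $\C^2$ so that:
\begin{itemize}
\item the set where $J_f$ equals the standard structure $i$ is $f^{-1}(0)$;
\item $J_f$ is integrable precisely when $f$ is independent of $z_2$;
\item $h^-_{J_f}=1$ for every compactly supported $f\not\equiv0$.
\end{itemize}
\end{theorem*}

\begin{cor*}
Some almost complex structure $J$ on $\C^2$, standard off a compact set, has $h^-_J=0$.
\end{cor*}

These follow from Lemma \ref{integrability}, Theorem \ref{support} and Corollary \ref{zero}. We keep from \cite{HT} the family $J_f$ and the idea of finding a compactly supported function which is harmonic in $z_2$. We obtain that function from $\delbar^2=0$ rather than from a system of five second order equations, and finish with the open mapping theorem. Since the argument allows complex valued $f$, the Corollary needs neither the gluing nor the elliptic unique continuation theorem used in \cite{HT}.

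Our first construction rescales a product structure along one factor by a function on the other. This device is used in \cite[Section 5]{HT} in dimension $6$, and similar structures on $\T^4$ appear in \cite[Section 2]{TWZ}, generalizing an example of Dr\u{a}ghici and Taubes. Weights which factor in conformal coordinates are familiar from Bers' theory of pseudoanalytic functions; see \cite{K}.

In the last section, which the proofs above do not use, we apply the construction to the product of a surface of genus $g$ and a torus, and find non-integrable structures with $h^-_J=2g$ (Proposition \ref{compact}). Thus the Conjecture is false. To our knowledge this has not been noticed before. The conflict with the preprint \cite{LU} is discussed in Remark \ref{conflict}.

\section{Anti-invariant forms}\label{preliminaries}

We recall three standard facts. Let $\varphi^1,\varphi^2$ be complex $1$-forms on a $4$-manifold which, together with their conjugates, form a coframe. There is a unique almost complex structure $J$ for which they have type $(1,0)$. Put $\Psi=\varphi^1\wedge\varphi^2$. A real $2$-form $\alpha$ is {\em anti-invariant} if $\alpha(J\cdot,J\cdot)=-\alpha$.

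\begin{enumerate}
\item[(a)] The anti-invariant forms are the forms $\re(w\Psi)$, with $w$ a smooth complex function. Indeed, $J$ acts by $+1$ on type $(1,1)$ and by $-1$ on types $(2,0)$ and $(0,2)$.
\item[(b)] $J$ is integrable if and only if $d\varphi^1$ and $d\varphi^2$ have no $(0,2)$-part, that is, $d\varphi^1\wedge\Psi=d\varphi^2\wedge\Psi=0$. Below, $\varphi^1$ will always be closed.
\item[(c)] Closed anti-invariant forms are harmonic for every $J$-Hermitian metric. Indeed, in an adapted orthonormal coframe the anti-invariant forms are spanned by $e^1\wedge e^3-e^2\wedge e^4$ and $e^1\wedge e^4+e^2\wedge e^3$. They are therefore self-dual, and the closed ones are coclosed.
\end{enumerate}

\section{Closed anti-invariant forms on $\R^4$}

Let $(x,y,u,v)$ be coordinates on $\R^4$ and put $z=x+iy$. For a smooth function $q=q(x,y)>0$, let $I_q$ be the almost complex structure with $(1,0)$-coframe
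$$
dz,\qquad \theta=q\,du+i\,dv.
$$
In other words, $I_q\del_x=\del_y$ and $I_q\del_u=q\,\del_v$. It is compatible with the standard symplectic form $dx\wedge dy+du\wedge dv$. We have
\begin{equation}\label{nonintegrable}
d\theta\wedge dz\wedge\theta=-i\,dq\wedge dz\wedge du\wedge dv .
\end{equation}
As $dq$ is real, this vanishes only where $dq=0$. By (b), $I_q$ is integrable if and only if $q$ is constant.

\begin{theorem}\label{rotation}
For $q=e^{x^2+y^2}$, the structure $J=I_q$ is non-integrable and $h^-_J=\infty$.
\end{theorem}

\begin{proof}
Since $q$ is not constant, $J$ is not integrable. The form
$$
\alpha=e^{-y^2}\re(dz\wedge\theta)=e^{x^2}dx\wedge du-e^{-y^2}dy\wedge dv
$$
is anti-invariant by the first expression and closed by the second. The rotation $R_t(z,u,v)=(e^{-it}z,u,v)$ fixes $\theta$ and multiplies $dz$ by a constant, so it preserves $J$. Hence $\alpha_t=R_t^*\alpha$ is closed and anti-invariant for every $t$.

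On the ray $z=re^{i\tau}$, $u=v=0$, the Euclidean norm of $\alpha_t$ is
$$
|\alpha_t|=e^{r^2\cos^2(\tau-t)}+O(1)\qquad (r\to\infty).
$$
Among the $\alpha_t$ with $0\leq t<\pi$, the form $\alpha_\tau$ thus outgrows each of the others on this ray, and cannot be a linear combination of them. As $\tau\in[0,\pi)$ is arbitrary, these forms are linearly independent.
\end{proof}

This proves the main theorem. We turn to the structures considered in \cite{HT}. Write $z_j=x_j+iy_j$ for the coordinates of $\C^2$. For a smooth function $f:\C^2\to\C$, the forms
$$
dz_1,\qquad \theta_f=dz_2-f\,dy_1
$$
and their conjugates are a coframe, because $\theta_f\equiv dz_2$ modulo $dz_1,d\bar z_1$. Let $J_f$ be the structure they define. Its $(2,0)$-forms are spanned by
\begin{equation}\label{psi}
\Psi_f=dz_1\wedge\theta_f=dz_1\wedge dz_2-f\,dx_1\wedge dy_1.
\end{equation}
For real $f$ this is the structure $J_f$ of \cite{HT}, where the coframe $dz_1$, $\theta_f-if\,dz_1$ is used. As there, we set $\beta=\re\Psi_f$ and $\gamma=\im\Psi_f$.

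\begin{prop}[{\cite[Theorem 3.7]{HT}}]\label{explicit}
Let $f=x_2$. Then $J_f$ is non-integrable, and the anti-invariant forms
$$
\alpha_{s,t}=e^{sx_1+ty_1}(t\beta-s\gamma),\qquad (s,t)\in\R^2,\quad s^2+t^2+t=0,
$$
are closed. They span an infinite dimensional space, and are harmonic for every $J_f$-Hermitian metric.
\end{prop}

\begin{proof}
In the global coordinates $z=z_1$, $u=e^{-y_1}x_2$, $v=y_2$ we have $\theta_f=e^y du+i\,dv$. So $J_f=I_{e^y}$, which is non-integrable.

If $t=0$ then $s=0$ and $\alpha_{s,t}=0$. Otherwise put $\xi+i\eta=(t+is)z$, that is, $\xi=tx-sy$ and $\eta=sx+ty$. The condition on $(s,t)$ says that $y+\eta=s\xi/t$. Hence
$$
\alpha_{s,t}=e^\eta\re\big((d\xi+i\,d\eta)\wedge\theta_f\big)
=e^{s\xi/t}d\xi\wedge du-e^{\eta}d\eta\wedge dv,
$$
which is closed. The forms with $t\neq0$ are independent, since their $\beta$-coefficients are non-zero multiples of distinct exponentials. They are harmonic by (c).
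\end{proof}

\begin{lemma}\label{integrability}
$J_f$ equals $i$ exactly at the zeros of $f$. It is integrable if and only if $f_{\bar z_2}=0$. For real $f$ this means $f_{x_2}=f_{y_2}=0$.
\end{lemma}

\begin{proof}
At a given point, $\theta_f$ has type $(1,0)$ for $i$ if and only if $f\,dy_1$ does, that is, $f=0$. The rest follows from (b), since
$$
d\theta_f\wedge\Psi_f=f_{\bar z_2}\,d\bar z_2\wedge dx_1\wedge dy_1\wedge dz_2.
$$
\end{proof}

\begin{theorem}\label{support}
If $f:\C^2\to\C$ is smooth with compact support, then
$$
\mathcal Z^-_{J_f}=\{\re(w\,dz_1\wedge dz_2)\ \mid\ w \text{ is holomorphic on }\C^2,\ \re(fw)=0\}.
$$
If moreover $f$ is real and $f\not\equiv0$, then $\mathcal Z^-_{J_f}=\R\gamma$, so that $h^-_{J_f}=1$.
\end{theorem}

\begin{proof}
Here types and the operators $\del,\delbar$ refer to the standard complex structure. By (a) and \eqref{psi}, the general $J_f$-anti-invariant form is
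$$
\alpha=\re(w\,dz_1\wedge dz_2)-p\,dx_1\wedge dy_1,\qquad p=\re(fw),
$$
with $w$ smooth. The real $3$-form $d\alpha$ vanishes if and only if its $(2,1)$-part does, that is,
\begin{equation}\label{closed}
\tfrac12\,\delbar w\wedge dz_1\wedge dz_2=\del p\wedge dx_1\wedge dy_1.
\end{equation}
This certainly holds if $w$ is holomorphic and $p=0$. Conversely, applying $\delbar$ to \eqref{closed} gives $\delbar\del p\wedge dx_1\wedge dy_1=0$, or $p_{z_2\bar z_2}=0$. On each line $z_1=\mathrm{const}$ the function $p$ is then harmonic with compact support, so $p=0$. Now \eqref{closed} says that $w$ is holomorphic.

For real $f\not\equiv0$, the condition $\re(fw)=0$ means that $w$ maps the non-empty open set $\{f\neq0\}$ into $i\R$. By the open mapping theorem, the entire functions which do so are the imaginary constants.
\end{proof}

\begin{cor}\label{zero}
For every open ball $B\subset\C^2$ there are almost complex structures $J$, equal to $i$ outside $B$ and arbitrarily $\mathcal C^\infty$-close to $i$, with $h^-_J=0$.
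\end{cor}

\begin{proof}
Choose $f$ with compact support in $B$, equal to $1$ on one small ball and to $\sqrt{-1}$ on another. Let $J=J_{\varepsilon f}$ with $\varepsilon>0$ small. An entire function $w$ with $\re(fw)=0$ is imaginary on the first ball, hence constant. It is real on the second, hence zero. Apply Theorem \ref{support}.
\end{proof}

\section{Non-integrable almost complex structures with $h^-_J=2g$ on $\Sigma_g\times\T^2$}

Let $\Sigma_g$ be a compact connected Riemann surface of genus $g$, with a conformal metric of area form $\omega_\Sigma$ and Hodge star $*$. Let $(u,v)$ be the coordinates of $\T^2=\R^2/\Z^2$. For a smooth positive function $q$ on $\Sigma_g$, the $(1,0)$-forms of $\Sigma_g$ and $\theta=q\,du+i\,dv$ again define an almost complex structure $I_q$, now on $M=\Sigma_g\times\T^2$. It is compatible with the symplectic form $\omega_\Sigma+du\wedge dv$.

\begin{prop}\label{compact}
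If $q$ is not constant, then $J=I_q$ is non-integrable and $h^-_J=2g$.
\end{prop}

\begin{proof}
Non-integrability follows from \eqref{nonintegrable} in a local holomorphic coordinate. For a real $1$-form $\lambda$ on $\Sigma_g$, the form $\lambda+i{*\lambda}$ has type $(1,0)$. Therefore
$$
\alpha_\lambda=\im\big((\lambda+i{*\lambda})\wedge\theta\big)=\lambda\wedge dv+q\,{*\lambda}\wedge du
$$
is anti-invariant. It is closed when $d\lambda=0$ and $d(q\,{*\lambda})=0$.

Every class $[\lambda_0]\in H^1(\Sigma_g;\R)$ contains such a $\lambda$. Indeed, the operator $L\phi=*d(q\,{*d\phi})$ on functions is elliptic and self-adjoint. Its kernel consists of the constants, since $\int\phi L\phi\,\omega_\Sigma=-\int q|d\phi|^2\omega_\Sigma$. By the Fredholm alternative, its image consists of the functions with integral zero. By Stokes' theorem we can then solve $L\phi=-{*d}(q\,{*\lambda_0})$, and we take $\lambda=\lambda_0+d\phi$. As $\lambda\mapsto\alpha_\lambda$ is linear and injective, $h^-_J\geq2g$.

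On a compact $4$-manifold, an almost complex structure tamed by a symplectic form satisfies $h^-_J\leq b^+-1$ by \cite[Theorem 3.3]{DLZ1}. Here $b_2(M)=4g+2$ and the signature is zero, so $b^+-1=2g$.
\end{proof}

\begin{rem}\label{conflict}
For $g\geq2$ these examples contradict the Conjecture, and also its almost K\"ahler case, which is stated as Theorem 1 of \cite{LU}. The argument there rests on \cite[Proposition 14]{LU}, which would force any two closed anti-invariant forms to be proportional at each point where the Nijenhuis tensor is non-zero. This fails already for $\Sigma_1=\C/(\Z+i\Z)$ and a non-constant $q=q(y)$: the forms
$$
dx\wedge du-q^{-1}dy\wedge dv,\qquad dx\wedge dv+q\,dy\wedge du
$$
are closed, anti-invariant and independent at every point.
\end{rem}

\end{document}
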